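\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\hU}{\widehat U}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\oA}{\overline A}
\newcommand{\uA}{\underline A}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[The subcritical Gelfand problem in convex domains]{Arbitrarily many solutions of the subcritical Gelfand problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the number of solutions of
\[
\left\{
\begin{aligned}
-&\Delta_{p} u=\lambda\,e^{u}&&\text{in}\ \Omega\subset\R^n\\
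&u=0 &&\text{on}\ \partial\Omega
\end{aligned}
\right.
\]
when $\Omega$ is convex and $p\geq n$. A ball carries at most two. As $p\to\infty$, the rescaled bifurcation diagram of any smooth convex domain accumulates on a curve with a single turning point. We prove that, nevertheless, for every $n\geq8$ and every $N$ there is one smooth bounded convex domain in which, for all $p\geq n$, the problem has at least $N$ solutions for an interval of values of $\lambda$. Near its turning point the diagram follows the corkscrew of the supercritical equation $\Delta A+A^2+\sigma=0$. The same mechanism gives arbitrarily many solutions of $-\Delta u=\lambda(1+u)^q$ in convex domains, however close $q>1$ is to $1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solution set of the problem
\begin{equation}\label{gelfand}
\left\{
\begin{aligned}
-&\Delta_{p} u=\lambda\,f(u)&&\text{in}\ \Omega\subset\R^n\\
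&u=0 &&\text{on}\ \partial\Omega
\end{aligned}
\right.
\end{equation}
in a bounded convex domain. Unless we say otherwise, $f(u)=e^u$, so that \eqref{gelfand} is the Gelfand problem; see \cite{Gelfand} for $p=2$ and \cite{GP} for general $p$. In a ball, solutions are radial \cite{DS} and the diagram is known. For $p=2$ and $3\leq n\leq9$ it is a corkscrew with infinitely many turning points \cite{JL}, a feature tied to the supercritical growth of $f$. For $p\geq n$ the exponential is subcritical, there is one turning point, and there are at most two solutions for each $\lambda$ \cite{JS}. The same simple picture holds for $p=2$ and $f(u)=(1+u)^q$ with $1<q\leq\frac{n+2}{n-2}$ \cite{JL}.

Dancer \cite{Dancer88} showed that domains made of several weakly connected pieces carry many more solutions, and convexity is the usual candidate for a hypothesis under which the picture of the ball survives. In the plane, the shape of the Gelfand branch for $p=2$ has been described under various geometric assumptions in \cite{BJ,HK,SN}. For the Lane--Emden equation, Dancer's conjecture that convexity implies uniqueness has just been proved in the plane \cite{BCDT,CLPZZ}.

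Charro, Son, and Wang \cite{CSW} proposed to understand the solution set of \eqref{gelfand} for large $p$ through its limit. If $\lambda^{1/p}/p\to\Lambda$, then uniform limits of $u/p$ solve $\min\{|\nabla u|-\Lambda e^u,-\Delta_\infty u\}=0$. In domains such as the stadium, whose ridge coincides with the set of points farthest from the boundary, they found explicit solutions along the curve
\begin{equation}\label{lions}
\|u\|_\infty=\Lambda\,r_\Omega\,e^{\|u\|_\infty},
\end{equation}
where $r_\Omega$ is the inradius. This curve has one turning point and had been derived heuristically by Lions \cite{Lions}. They raise the question of why no corkscrew appears, and explain its absence by the fact that radial corkscrews require $p<n$. In support of this picture, we show in Proposition \ref{prop.lions} that in every smooth convex domain all solutions approach \eqref{lions} as $p\to\infty$. It is thus natural to expect at most two solutions in a convex domain, at least for large $p$.

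In this paper we prove that this expectation is false, and that no bound on the number of solutions holds in the class of convex domains. Our main result, Theorem \ref{main}, says that \emph{for every $n\geq8$ and every $N$ there is a bounded convex domain $\Omega\subset\R^n$ such that, for every $p\geq n$, problem \eqref{gelfand} has at least $N$ solutions for all $\lambda$ in an open interval.} The domain does not depend on $p$. It can be chosen smooth, or to be a higher-dimensional stadium in the class considered in \cite{CSW}. The solutions satisfy $\|u\|_\infty=p+O(1)$, so the rescaling of \cite{CSW} sends them all to the turning point of \eqref{lions}.

The phenomenon is not special to the $p$-Laplacian or to the exponential. In Theorem \ref{semilinear} we obtain the same conclusion for $p=2$ and every positive, increasing, strictly convex, superlinear $f$ when $8\leq n\leq24$, and for the subcritical powers $(1+u)^q$ in every dimension $n\geq8$. We know of no earlier example of unbounded multiplicity for these subcritical problems in convex domains.

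The mechanism is as follows. Our domains are long in $m$ directions, with a ball as cross-section. Near the turning point of the cross-sectional problem, a solution is described by a slowly varying amplitude $A$, which solves
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&\Delta A+A^2+\sigma=0&&\text{in}\ B_1\subset\R^m\\
&A\to-\infty&&\text{at}\ \partial B_1.
\end{aligned}
\right.
\end{equation}
The square comes from the turning point and not from the growth of $f$. It is supercritical for $m\geq7$, and \eqref{limit} has a corkscrew for $7\leq m\leq15$. The main difficulty is to justify this reduction for a degenerate operator, for unstable solutions, and uniformly in $p$.

Thin domains have been used for other questions on Gelfand-type problems by Dancer \cite{Dancer89}, Yu and Zhou \cite{YZ}, and Zhang \cite{Zhang}. Our passage to the limit combines the half-relaxed limits of Barles and Perthame \cite{BP} with Evans' perturbed test functions \cite{Evans}. The analysis of \eqref{limit} follows the classical method of intersections with a singular solution \cite{BN,GW,JL}. We obtain no multiplicity result for $n\leq7$. Since the construction needs a turning point, it has no bearing on Dancer's conjecture for the Lane--Emden equation.

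The plan is the following. Section \ref{sec.prelim} introduces the domains and the cross-sectional solutions, and Section \ref{sec.limit} studies \eqref{limit}. In Section \ref{sec.barriers} we construct barriers, and in Section \ref{sec.lower} we prove a lower bound. Section \ref{sec.conv} contains the convergence theorem, and Section \ref{sec.mult} the multiplicity results.

\section{Preliminaries}\label{sec.prelim}

We fix $n\geq8$ and put $m=\min\{n-1,15\}$ and $k=n-m$, so that $7\leq m\leq15$. Points of $\R^n$ are written $(x,y)\in\R^m\times\R^k$, and $s=|y|$. A convex domain $\Omega$ is \emph{admissible of length $L$} if it is invariant under $O(m)\times O(k)$ and
\[
B^m_L\times B^k_1\subset\Omega\subset B^m_{L+1}\times B^k_1 .
\]
We always write $\ep=1/L$. Examples are the sets $\{g(|x|)+|y|^2<1\}$, where $g$ is convex, vanishes on $[0,L]$, and $g(L+1)=1$. A smooth $g$ gives a smooth domain. The choice $g(r)=(r-L)_+^2$ gives the stadium, whose ridge $\overline B{}^m_L\times\{0\}$ is the set of points farthest from the boundary.

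Solutions of \eqref{gelfand} are weak solutions in $W^{1,p}_0(\Omega)\cap C(\overline\Omega)$, extended by zero. Positive constants $C,c$ may depend on $n$ and on parameters that have been fixed, but never on $p$, $L$, or the admissible domain. We write $g\asymp g'$ if $cg\leq g'\leq Cg$.

We start with three standard facts, valid for $p>1$ and any continuous, positive, increasing $f$. Let $\mathcal K$ be the cone of functions in $C(\overline\Omega)$ that vanish on $\partial\Omega$, depend only on $|x|$ and $|y|$, and are non-increasing in each of them.

\begin{lemma}\label{continuum}
There is an unbounded, closed, connected set $\mathcal C\subset[0,\infty)\times\mathcal K$ of solutions $(\lambda,u)$ that contains $(0,0)$. Its closed subsets on which $\|u\|_\infty$ is bounded are compact.
\end{lemma}

\begin{proof}
For $u\in\mathcal K$, let $v=\mathcal Tu$ solve $-\Delta_pv=f(u)$ with zero boundary values. By uniqueness, $v$ depends only on $|x|$ and $|y|$. Comparing $v$ with its reflections across the hyperplanes $\{x_1=t\}$ and $\{y_1=t\}$, $t>0$, gives $v\in\mathcal K$. By the global H\"older estimate, $\mathcal T$ is continuous and compact. The Leray--Schauder theorem in cones \cite[Theorem 17.1]{Amann}, applied to $u=\lambda^{1/(p-1)}\mathcal Tu$, gives $\mathcal C$. Finally, $u\geq\lambda^{1/(p-1)}\mathcal T0$, so a bound on $u$ gives a bound on $\lambda$.
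\end{proof}

\begin{lemma}\label{whyburn}
Let $g$ be a continuous function on a connected metric space, taking the values $t<t'$. If $g^{-1}([t,t'])$ is compact, it has a compact connected subset on which $g$ takes both values.
\end{lemma}

\begin{proof}
Otherwise, by Whyburn's separation lemma \cite[Chapter I]{Whyburn}, $g^{-1}([t,t'])$ splits into two disjoint compact sets containing $g^{-1}(t)$ and $g^{-1}(t')$, respectively. Adding $\{g\leq t\}$ to the first and $\{g\geq t'\}$ to the second disconnects the space.
\end{proof}

\begin{lemma}\label{sliding}
Let $u$ solve \eqref{gelfand} and let $O\subset\Omega$ be open. Let $w_t\in W^{1,p}(O)\cap C(\overline O)$ depend continuously, in the uniform norm, on $t$ in an interval. Assume that $u<w_t$ on $\partial O$ for all $t$, and that $-\Delta_pw_t\geq\lambda f(u)$ in $O$ for each $t$ such that $u\leq w_t$ in $O$. If $u\leq w_t$ in $O$ for one $t$, then this holds for all $t$. The same is true with all inequalities reversed.
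\end{lemma}

\begin{proof}
The set of $t$ with $u\leq w_t$ is closed. For such $t$, weak comparison gives $w_t-u\geq\min_{\partial O}(w_t-u)>0$, so the set is also open.
\end{proof}

From here until Section \ref{sec.semilinear}, $f(u)=e^u$ and $p\geq n$. Let $V(\rho)$ be the radial solution of $-\Delta_pV=e^V$ in $\R^k$ with $V(0)=0$. Thus $V$ is decreasing and $\rho^{k-1}|V'|^{p-1}=\int_0^\rho t^{k-1}e^V\,dt$. Put
\[
T(\rho)=-\rho V'(\rho),\qquad \kappa(\rho)=\frac{\rho^ke^{V(\rho)}}{\int_0^\rho t^{k-1}e^V\,dt},\qquad d=\frac{p-k}{p-1}.
\]
Then $ke^V\leq\kappa\leq k$ and $1\leq1/d\leq1+C/p$, and
\begin{equation}\label{Tlog}
d\leq\frac{\rho T'}{T}=\frac{p-k+\kappa}{p-1}\leq\frac p{p-1}.
\end{equation}
Hence there is a unique $\mu_0$ with $T(\mu_0)=p$. For $a\in\R$ define
\[
\mu_a=\mu_0e^{a/p},\qquad U_a(s)=V(\mu_as)-V(\mu_a),\qquad \lambda_a=\mu_a^p\,e^{V(\mu_a)}.
\]
The pair $(\lambda_a,U_a)$ solves the Gelfand problem in $B_1^k$. The family $U_a$ is strictly increasing in $a$ for $s<1$, and $a=0$ is the turning point. We write
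\[
G_a=-U_a'=\frac{T(\mu_as)}s,\qquad \phi_a=\partial_aU_a,\qquad \kappa_a=\kappa(\mu_as),\qquad
\Theta_a=\frac{\lambda_ae^{U_a}}{p\,G_a^{p-2}}=\frac{\kappa_aG_a}{ps},
\]
and $E(a)=p\log(\lambda_0/\lambda_a)$. Note that $s\,\partial_s\log(s^{k-1}G_a^{p-1})=\kappa_a$.

\begin{lemma}\label{section}
Fix $a_0\geq1$. For $|a|\leq a_0$ and $0<s\leq1$ the following hold.
\begin{enumerate}\itemsep3pt
\item $\mu_a\asymp p$, $G_a\asymp p\,s^{1/(p-1)}$, $\partial_aG_a\asymp G_a/p$, and $\phi_a\asymp1-s$. Moreover, $|\partial_a^2G_a|\leq CG_a/p$ and $|\partial_a\log\Theta_a|\leq C$.
\item There is $c_1>0$ such that $\kappa_a\geq k-\frac1{20}$, $G_a/s\geq cp^2$, and $\Theta_a\geq c$ for $s\leq c_1/p$, while $G_a\asymp p$ for $s\geq c_1/p$.
\item $E(a)\asymp a^2$ and $E(a)=\beta a^2+O(|a|^3)$, where $\beta=\beta(p)\asymp1$.
\end{enumerate}
In addition, with constants depending only on $n$, we have $|U_0(0)-p|\leq C$ and
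\begin{gather}
U_a(s)\leq p\,e^{(C+ca)/p}(1-s)\quad\text{for all}\ a\leq0,\label{Usmall}\\
\int_{B_1^k}(U_0-p+1)^2e^{U_0}\,dy\leq C\int_{B_1^k}e^{U_0}\,dy.\label{moment}
\end{gather}
\end{lemma}

\begin{proof}
We have $|V'|^{p-1}\leq\rho$. Hence $V\geq-\rho$ on $[0,1]$ and $T(1)^{p-1}\geq1/(ek)$. Together with \eqref{Tlog}, this gives
\begin{equation}\label{mu}
p^{1-1/p}\leq\mu_0\leq\big((ek)^{1/(p-1)}p\big)^{1/d},
\end{equation}
so $\mu_a\asymp p$ and $T(\mu_a)\asymp p$. The bounds for $G_a$ follow from
\[
T(\mu_a)s^{p/(p-1)}\leq T(\mu_as)\leq(\mu_as)^{p/(p-1)}.
\]
Next,
\[
\partial_a\log G_a=\frac{p-k+\kappa_a}{p(p-1)}\asymp\frac1p,\qquad \partial_a\log(\lambda_ae^{U_a})=1-\frac{T(\mu_as)}p=O(1).
\]
So $\log\Theta_a$ and $\log\kappa_a$ have bounded derivatives in $a$. As $\phi_a=\int_s^1\partial_aG_a$, part (1) follows. For (2), take $c_1$ with $\mu_ac_1/p\leq1/(20k)$ and use $\kappa\geq ke^V$ and $p^{1/(p-1)}\asymp1$. Part (3) follows from (1) and $E'(a)=G_a(1)-p$.

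By \eqref{Tlog}, $U_0(0)=\int_0^{\mu_0}T\,d\rho/\rho$ lies between $p-1$ and $p/d$. For $a\leq0$, \eqref{Tlog} also gives $T(\mu_as)\leq p\,e^{da/p}s^d$, whence $U_a\leq p\,e^{da/p}(1-s)/d$. Finally, $U_0=U_0(0)+V(\mu_0s)$, with $|V'|\leq1$ on $[0,1]$ and $|V'|\asymp1$ on $[1,\mu_0]$. The change of variables $\rho=\mu_0s$ then gives \eqref{moment}.
\end{proof}

\section{The limit problem}\label{sec.limit}

In this section we show that the radial solutions of \eqref{limit} form a corkscrew. For $t\geq0$, let $A_t$ be the solution of
\begin{equation}\label{ode}
A''+\frac{m-1}rA'+A^2+1=0
\end{equation}
with $A(0)=t$ and $A'(0)=0$, and let $[0,R(t))$ be its maximal interval of existence. The function $A_t$ is decreasing, and it can only cease to exist by tending to $-\infty$.

\begin{prop}\label{corkscrew}
Let $7\leq m\leq15$.
\begin{enumerate}\itemsep3pt
\item $R_{\max}=\sup_{t\geq0}R(t)$ is finite.
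\item If $A$ is a radial solution of \eqref{limit} with $A(0)=\alpha\geq0$, then $\sigma>0$ and $\sigma=R(\alpha/\sqrt\sigma)^4$.
\item There are $R_\infty\in(0,\infty)$ and $0<t_0<t_1<\cdots$ such that $(-1)^i\big(R(t_i)-R_\infty\big)>0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent1.\quad Let $\rho<R(t)$. The function $B=(4m+24)\rho^2(\rho^2-r^2)^{-2}$ satisfies $\Delta B\leq B^2$ in $B_\rho$, so $A_t+B$ has no negative minimum there. If $\rho$ exceeds a constant depending on $m$, it follows that $A_t\geq-1$ in $B_{\rho/2}$. Then $v=A_t+2$ is positive and $-\Delta v=A_t^2+1\geq v/3$ in $B_{\rho/2}$. The first Dirichlet eigenvalue of this ball is therefore at least $1/3$. This bounds $\rho$ and proves (1).

\medskip
\noindent2.\quad Let $A$ be as in (2), and suppose $\sigma\leq0$. The function $v=A+\sqrt{-\sigma}$ solves $-\Delta v=v^2-2\sqrt{-\sigma}\,v$. We have $v(0)>0$, since otherwise $A\equiv0$. Up to its first zero, $v$ is a positive solution of the Dirichlet problem in a ball. Pohozaev's identity \cite{Pohozaev} rules this out, because $2>\frac{m+2}{m-2}$. So $\sigma>0$, and $\sigma^{-1/2}A(\sigma^{-1/4}r)$ solves \eqref{ode}. This proves (2).

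\medskip
\noindent3.\quad With $A=r^{-2}Z(\tau)$, $\tau=\log r$, and $Z_*=2(m-4)$, equation \eqref{ode} reads
\begin{equation}\label{EF}
Z''+(m-6)Z'-Z_*Z+Z^2+e^{4\tau}=0.
\end{equation}
Regard it as an autonomous system for $(Z,Z',e^{4\tau})$. The eigenvalues at the equilibrium $(Z_*,0,0)$ are $4$ and the roots of $z^2+(m-6)z+Z_*$. These roots are non-real with negative real part, since $m>6$ and $(m-6)^2<8(m-4)$. The unstable manifold provides a solution $Z_\infty$ with $(Z_\infty,Z_\infty')\to(Z_*,0)$ as $\tau\to-\infty$. Let $A_\infty$ be the corresponding solution of \eqref{ode}, with maximal interval $(0,R_\infty)$. Since $r^{m-1}A_\infty'\to0$ as $r\to0$, we have $A'_\infty\leq-r/m$. So we can fix $r_0<R_\infty$ with $A_\infty(r_0)<0$.

Let $Z_t$ correspond to $A_t$. By scaling, $Z_t(\cdot-\frac12\log t)$ converges in $C^1_{\rm loc}$ as $t\to\infty$ to a solution $\bar Z$ of \eqref{EF} without the last term, with $\bar Z\sim e^{2\tau}$ as $\tau\to-\infty$. The energy $\frac12\bar Z'^2-\frac12Z_*\bar Z^2+\frac13\bar Z^3$ decreases from $0$, so $(\bar Z,\bar Z')\to(Z_*,0)$ as $\tau\to\infty$. The difference $D=Z_t-Z_\infty$ solves
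\[
D''+(m-6)D'+(2Z_\infty-Z_*+D)D=0 .
\]
Fix $\tau_1$ very negative and then $\tau_0$ large. For large $t$, the vector $(D,D')$ is small at $\tau_0-\frac12\log t$. A quadratic Lyapunov function for the equation with constant coefficient $Z_*$ shows that it stays small and decays exponentially on $[\tau_0-\frac12\log t,\tau_1]$. By Sturm's theorem, the number of zeros of $D$ in this interval tends to infinity with $t$. Moreover, $(D,D')(\tau_1)\to0$, so $A_t$ exists up to $r_0$ for large $t$.

The vector $(D,D')$ never vanishes, and it tends to $(-Z_*,0)$ as $\tau\to-\infty$, locally uniformly in $t$. Hence its Pr\"ufer angle at $\tau=\log r_0$ is continuous for large $t$, and it tends to infinity with $t$. We obtain $t_0<t_1<\cdots$ with
\[
A_{t_i}(r_0)=A_\infty(r_0),\qquad (-1)^i(A_{t_i}-A_\infty)'(r_0)>0 .
\]

\medskip
\noindent4.\quad Let $A_\pm$ be decreasing solutions of \eqref{ode} that exist up to $R_\pm$, with $A_+(r_0)=A_-(r_0)<0$ and $A_+'(r_0)>A_-'(r_0)$. For $\varrho\leq1$, put $\tilde A(r)=\varrho^2A_-(\varrho r)$ and $v=A_+-\tilde A$. Then
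\[
\Delta v=-(A_++\tilde A)\,v-(1-\varrho^4).
\]
Fix $r_1$ slightly larger than $r_0$, and then $\varrho<1$ so close to $1$ that $\tilde A(r_1)<0$, $v'(r_1)>0$, and $|A_+(r_0)|\,v(r_1)>1-\varrho^4$. For $r>r_1$ we have $\Delta v>0$ as long as $v\geq v(r_1)$, so $v$ keeps increasing. Thus $A_+>\tilde A$ while both exist, and $R_+\geq R_-/\varrho$. Applying this to the pairs $A_{t_i},A_\infty$ and using (1), we get (3).
\end{proof}

\section{Barriers near the turning point, uniformly in $p$}\label{sec.barriers}

Here we turn strict sub- and supersolutions of the equation in \eqref{limit} into barriers for \eqref{gelfand}. We write $G,\phi,\Theta$ for $G_0,\phi_0,\Theta_0$, and put $J=s^{k-1}G^{p-1}$, so that $J'=p\,\Theta J/G$. Define
\[
\ell(g)=\frac{\int_0^1g\,\phi\,(J/G)\,ds}{\int_0^1\Theta\,\phi\,(J/G)\,ds},\qquad \gamma=\ell(\phi),\qquad \nu(S)=\ell(\Theta\mathbf 1_S).
\]
The function $J$ is increasing, and $J(1)\leq2^kJ(1/2)$ because $\kappa\leq k$. So the denominator is comparable to $J(1)/p$, and Lemma \ref{section} gives
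\begin{equation}\label{nu}
\gamma\asymp1,\qquad \ell(1+\Theta)\asymp1,\qquad \nu([0,1/2])\geq2c_0
\end{equation}
for some $c_0=c_0(n)>0$. The rescaling that leads to \eqref{limit} is
\begin{equation}\label{rescaling}
h=\frac{\gamma^2}\beta\ep^4,\qquad \hU_\alpha=U_{\ep^2\gamma\alpha/\beta},\qquad \hl_\sigma=\lambda_0\,e^{h\sigma/p},\qquad\delta=\frac{\ep^5}p .
\end{equation}
The small shift $\delta$ will keep the barriers away from the solutions on $\{|y|=1\}$. For $\alpha<\alpha'$ in a bounded set and small $\ep$ we have
\begin{equation}\label{separation}
\hU_{\alpha'}-\hU_\alpha\asymp(\alpha'-\alpha)\,\ep^2(1-s).
\end{equation}

\begin{prop}\label{barriers}
Given $K\geq1$ and $\eta\in(0,1)$, there is $\ep_0>0$, independent of $p$, with the following property. Let $\ep\leq\ep_0$, fix a sign $\pm$, and let $b,b'\in[-K,K]$ and a Borel set $S\subset[0,1]$ satisfy
\[
\pm(b+b')\leq K\nu(S)-\eta .
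\]
Then there is a continuous function $W$ on $[-K,K]\times[0,1]$ such that
\begin{equation}\label{sandwich}
\hU_{\alpha-\eta}\pm\delta\leq W(\alpha,\cdot)\leq\hU_{\alpha+\eta}\pm\delta,
\end{equation}
and such that the following holds. If $D\subset\R^m$ is a ball, $|\sigma|\leq K$, $\|P\|_{C^2(\overline D)}\leq K$, and
\[
\pm(\Delta P-b)\leq0,\qquad\pm(P^2+\sigma-b')\leq0\qquad\text{in}\ D,
\]
then $w(x,y)=W(P(\ep x),|y|)$ satisfies, in the weak sense,
\begin{equation}\label{barrier.ineq}
\pm\Big(-\Delta_pw-\hl_\sigma\,f\big(w\mp\ep^3\mathbf 1_S(|y|)\big)\Big)\geq0\qquad\text{in}\ \ep^{-1}D\times B_1^k .
\end{equation}
\end{prop}

The proof rests on two lemmas. The first computes the $p$-Laplacian of a slowly modulated profile. Since $U_a$ is not $C^2$ at $y=0$, a modulation in $x$ produces a singular term there. Its sign is favorable for supersolutions. For subsolutions we have to flatten the profile. We write $I_a\psi(s)=\frac1{p-1}\int_s^1G_a\psi$.

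\begin{lemma}\label{expansion}
Given $a_0\geq1$, there are $C_1,\theta_0>0$ with the following property. Let $0<\theta_1\leq\theta\leq\theta_0$, and let $\psi$ be locally Lipschitz in $(0,1]$, with $|\psi|\leq\theta$ and $G|\psi'|/p\leq\theta(1+\Theta)$. Put
\[
\tau=C_1\theta_1\,p^{-2}s^{-\frac2{p-1}},\qquad q^+=e^{\frac{\psi}{p(p-1)}},\qquad q^-=q^+(1-\tau)_+,\qquad W^\pm(a,s)=\int_s^1G_a\,q^\pm .
\]
Then, for $|a|\leq a_0$,
\begin{equation}\label{W}
\big|p\,(W^\pm-U_a)-I_a\psi\big|\leq C(\theta_1+\theta^2)(1-s).
\end{equation}
Moreover, if $a=a(x)$ is $C^2$, with $|a|\leq a_0$, $|\nabla a|^2\leq\theta_1$, and $|D^2a|\leq\theta$, then $w=W^\pm(a(x),|y|)$ satisfies, in the weak sense,
\begin{equation}\label{exp}
\pm(-\Delta_pw)\geq G_a^{p-2}\Big[\pm\Big(p\Theta_a+\Theta_a\psi+\frac{G_a\psi'}p-\phi_a\Delta a\Big)-C(\theta_1+\theta^2)(1+\Theta_a)\Big].
\end{equation}
\end{lemma}

\begin{proof}
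\noindent1.\quad Estimate \eqref{W} follows from Lemma \ref{section}, since $\int_s^1G_a\tau\leq C\theta_1(1-s)/p$. In the same way, $\partial_aW^\pm=\phi_a+O(\theta)$. Moreover, $|\partial_aW^\pm|+|\partial^2_aW^\pm|\leq C$, with $C$ independent of $C_1$. Write
\[
H=-\partial_sw=G_aq^\pm,\qquad \tilde H=G_aq^+,\qquad \xi=\nabla_xw .
\]
Then $|\xi|^2\leq C\theta_1$ and $|D^2_xw|\leq C\theta$. Since $\tau\tilde H^2\geq cC_1\theta_1$, we can fix $C_1$ so that
\begin{equation}\label{xi}
|\xi|^2\leq\tfrac12\,\tau\tilde H^2 .
\end{equation}

The function $w$ is $C^1$, its gradient is locally Lipschitz off $\{y=0\}$, and $\nabla_yw\to0$ as $y\to0$. So it suffices to prove \eqref{exp} almost everywhere. Where $H>0$, a direct computation gives
\begin{equation}\label{XY}
-\Delta_pw=|\nabla w|^{p-4}\big(H^2\,\mathcal X+|\xi|^2\,\mathcal Y\big),
\end{equation}
with
\[
\mathcal X=(p-1)H_s+(k-1)\frac Hs-\mathcal Z,\qquad \mathcal Y=H_s+(k-1)\frac Hs+O(p\theta),
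\]
and
\[
\mathcal Z=\Delta_xw+2(p-2)\,\xi\cdot\nabla_x\log G_a=\phi_a\Delta a+O(\theta_1+\theta^2).
\]
Put $\tilde{\mathcal X}=\tilde H(\kappa_a/s+\psi'/p)-\mathcal Z$. For the plus sign, $\mathcal X=\tilde{\mathcal X}$. For the minus sign and $\tau<1$,
\begin{equation}\label{Xminus}
\mathcal X=\tilde{\mathcal X}+\frac{\tau\tilde H}s\Big(2-\kappa_a-\frac{s\psi'}p\Big).
\end{equation}
In both cases, since $(q^+)^{p-1}=e^{\psi/p}$,
\begin{equation}\label{mainterm}
\tilde H^{p-2}\tilde{\mathcal X}=G_a^{p-2}\Big[p\Theta_a+\Theta_a\psi+\frac{G_a\psi'}p-\phi_a\Delta a+O(\theta_1+\theta^2)(1+\Theta_a)\Big].
\end{equation}
It remains to compare $-\Delta_pw$ with this quantity.

\medskip
\noindent2.\quad Let $s\geq c_1/p$. Here $H\asymp p$ and $H/s\leq Cp^2$, while $\tau$ and $z=|\xi|^2/H^2$ are $O(\theta_1/p^2)$. Also, $|\mathcal Y|\leq Cp^2$. Hence $\mathcal X+z\mathcal Y=\tilde{\mathcal X}+O(\theta_1)$, and \eqref{XY} becomes
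\[
-\Delta_pw=\tilde H^{p-2}\big(1+O(\theta_1/p)\big)\big(\tilde{\mathcal X}+O(\theta_1)\big).
\]
As $|\tilde{\mathcal X}|\leq Cp(1+\Theta_a)$, inequality \eqref{exp} follows from \eqref{mainterm}.

\medskip
\noindent3.\quad Let $s<c_1/p$. Here $\tilde H/s\geq cp^2$ and $|s\psi'/p|\leq C\theta$. For small $\theta_0$ we therefore have
\begin{equation}\label{inner}
\kappa_a+\frac{s\psi'}p\geq k-\frac1{10},\qquad (p-1)\tilde H_s\geq\frac9{10}\frac{\tilde H}s,\qquad \tilde{\mathcal X}\geq\frac45\frac{\tilde H}s .
\end{equation}
For the plus sign, $\mathcal Y\geq cp-Cp\theta\geq0$, so \eqref{XY} gives $-\Delta_pw\geq\tilde H^{p-2}\tilde{\mathcal X}$.

Consider the minus sign, first where $\tau<1$. Then
\[
(p-1)H_s=(1-\tau)(p-1)\tilde H_s+2\tau\tilde H/s\geq cp^2,
\]
so $\mathcal Y\leq\mathcal X$. By \eqref{Xminus} and \eqref{inner}, $\mathcal X\leq(1+\frac32\tau)\tilde{\mathcal X}$. By \eqref{xi}, $|\nabla w|^2\leq(1-\frac\tau2)\tilde H^2$. Since $p\geq8$, we get
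\[
-\Delta_pw\leq\big(1-\tfrac\tau2\big)^{3}\big(1+\tfrac32\tau\big)\tilde H^{p-2}\tilde{\mathcal X}\leq\tilde H^{p-2}\tilde{\mathcal X}.
\]
Where $\tau>1$, the function $w$ does not depend on $y$, and $|\Delta_pw|\leq Cp\,(C\theta)^{(p-2)/2}$. On the other hand,
\[
\tilde H^{p-2}\tilde{\mathcal X}\geq c\,G_a^{p-1}/s=c\,\mu_a^pe^{V(\mu_as)}/\kappa_a\geq c^p.
\]
So $-\Delta_pw\leq\tilde H^{p-2}\tilde{\mathcal X}$ here too, if $\theta_0$ is small. In all cases \eqref{exp} follows from \eqref{mainterm}.
\end{proof}

The second lemma is a Fredholm alternative with constants independent of $p$.

\begin{lemma}\label{corrector}
Let $g$ be measurable, with $|g|\leq1+\Theta$ and $\ell(g)=0$. There is $\psi$, locally Lipschitz in $(0,1]$, such that
\[
\frac{G\psi'}p+\Theta\,(\psi-I_0\psi)=g,\qquad |\psi|\leq C,\qquad \frac{G|\psi'|}p\leq C(1+\Theta).
\]
\end{lemma}

\begin{proof}
In terms of $z=I_0\psi$, that is, $\psi=-(p-1)z'/G$ and $z(1)=0$, the equation reads
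\[
-\big((p-1)(J/G)\,z'\big)'-J'z=p\,(J/G)\,g .
\]
Differentiating the equation for $U_a$ at $a=0$ shows that $\phi$ solves the homogeneous equation. We take $z=\phi\,\omega$, where $\omega(0)=0$ and
\[
-(p-1)(J/G)\,\phi^2\omega'=p\,\mathcal N,\qquad\mathcal N(s)=\int_0^sg\,\phi\,\frac JG=-\int_s^1g\,\phi\,\frac JG .
\]
For $s\leq1/2$, the first integral gives $|\mathcal N|\leq C\int_0^s(J/G+J'/p)\leq CJ(s)/p$. On $[1/2,1]$ we have $\Theta\leq C$, $G\asymp p$, and $J\asymp J(1)$, so the second integral gives $|\mathcal N|\leq CJ(s)(1-s)^2/p$. Hence $|\omega'|\leq CG/p$ and $|\omega|\leq C$. Since $|\phi'|\leq CG/p$, we get $z(1)=0$ and $|\psi|\leq C$. The bound for $\psi'$ follows from the equation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barriers}]
Let
\[
g=\frac b\gamma\,\phi+(b'\mp K\mathbf 1_S)\,\Theta+\eta'(1+\Theta),
\]
with the constant $\eta'$ chosen so that $\ell(g)=0$. By \eqref{nu} and the hypothesis, $c\eta\leq\pm\eta'\leq CK$. Apply Lemma \ref{corrector}, by linearity, to obtain $\psi$ with right-hand side $hg$. Then Lemma \ref{expansion} applies with $a_0=1$, $a(x)=\ep^2\gamma P(\ep x)/\beta$, $\theta=C_K\ep^4$, and $\theta_1=C_K\ep^6$. We set
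\[
W(\alpha,s)=W^\pm(\ep^2\gamma\alpha/\beta,s)\pm\delta .
\]
For small $\ep$, \eqref{sandwich} follows from \eqref{W} and \eqref{separation}.

Since $E(a)=hP^2+O(\ep^6)$ and $p\delta=\ep^5$, estimate \eqref{W} gives
\[
\hl_\sigma\,e^{w\mp hK\mathbf 1_S/p}=G_a^{p-2}\,\Theta_a\big[p+I_a\psi+h(P^2+\sigma\mp K\mathbf 1_S)+O(\ep^5)\big].
\]
We subtract this from \eqref{exp}, and the terms $p\Theta_a$ cancel. In the remaining terms we may replace $G_a,\Theta_a,\phi_a,I_a$ by their values at $a=0$, with an error $O(\ep^6)(1+\Theta)$. As $\Delta a=h\Delta P/\gamma$, we find
\begin{multline*}
\pm\big(-\Delta_pw-\hl_\sigma\,e^{w\mp hK\mathbf 1_S/p}\big)\\
\geq hG_a^{p-2}\Big[\pm\frac\phi\gamma(b-\Delta P)\pm\Theta(b'-P^2-\sigma)+(c\eta-C_K\ep)(1+\Theta)\Big]\geq0
\end{multline*}
for small $\ep$. This implies \eqref{barrier.ineq}, because $hK/p\leq\ep^3$.
\end{proof}

\section{A lower bound for solutions}\label{sec.lower}

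We now show that, when $\lambda$ is not much smaller than $\lambda_0$, solutions cannot fall far below $U_0$ except near the rim $|x|=L$.

\begin{prop}\label{lower}
Given $K\geq1$ and $r<1$, there are $K'$ and $\ep_0$, independent of $p$, such that for $\ep\leq\ep_0$ every solution $u\in\mathcal K$ with $\lambda\geq\hl_{-K}$ satisfies
\[
u(x,y)\geq\hU_{-K'}(|y|)-\delta\qquad\text{for}\ |x|\leq rL,\ |y|\leq1 .
\]
\end{prop}

We first prove a rough bound. Since $U_0$ has size $p$, it has to be accurate to a relative error $O(1/p)$.

\begin{lemma}\label{rough}
If $u\in\mathcal K$ solves \eqref{gelfand} with $\lambda\geq\lambda_0e^{-1/p}$, then $u(x,y)\geq p\,e^{-C/p}(1-|y|)$ for $|x|\leq L-C$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
For $p$ in a bounded range, it suffices to compare $u$ with the solution of $-\Delta_pv=\lambda$ that vanishes on the boundary of the unit ball of $\R^n$ centered at $(x,0)$. So let $p$ be large. We use the Picone inequality \cite{AH}: for every Lipschitz $\varphi\geq0$ that vanishes on $\partial\Omega$,
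\begin{equation}\label{picone}
\lambda\int_\Omega e^uu^{1-p}\varphi^p\leq\int_\Omega|\nabla\varphi|^p .
\end{equation}

Define a radial function on $\R^m$ by $\zeta(r)=(1-r+p^{-1/2})^{2/p}$ for $r\leq1$, by $\zeta(r)=p^{-1/p}\cos(r-1)$ for $1\leq r\leq1+\pi/2$, and by zero beyond. For $r<1$ we have $p\zeta^p\geq1$ and
\[
(\zeta^2+\zeta'^2)^{p/2}\leq\zeta^p\exp\big(2/(p\zeta^p)\big)\leq\zeta^p+C/p.
\]
For $1<r<1+\pi/2$, the left-hand side equals $1/p$. Hence $\int(\zeta^2+\zeta'^2)^{p/2}\leq(1+C/p)\int\zeta^p$.

By Lemma \ref{section}, there is $l=l(n)\geq1$ with $\|U_0\|_p\leq l\,\|G\|_p$, the norms being taken in $B_1^k$. Take $\varphi=\zeta(|x-x_1|/l)\,U_0(|y|)$ with $|x_1|=L-3l$. Minkowski's inequality in $L^{p/2}(B_1^k)$ gives $\int|\nabla\varphi|^p\,dy\leq(\zeta^2+\zeta'^2)^{p/2}\|G\|_p^p$, and $\|G\|_p^p=\lambda_0\int U_0e^{U_0}$.

Let $t$ be the value of $u(x,0)$ at $|x|=L-6l$, so that $u\leq t$ on the support of $\varphi$. If $t\leq p-1$, then \eqref{picone} yields
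\begin{equation}\label{picone2}
e^tt^{1-p}\int U_0^p\leq(1+C/p)\int U_0e^{U_0}.
\end{equation}
Write $e^tt^{1-p}=\big(\frac e{p-1}\big)^{p-1}e^{\Phi(t)}$, where $\Phi(t)=t-p+1-(p-1)\log\frac t{p-1}$. We have $\Phi(t)\leq(t-p+1)^2/t$ for all $t>0$. Therefore, by \eqref{moment},
\[
\Big(\frac e{p-1}\Big)^{p-1}\int U_0^p=\int U_0e^{U_0-\Phi(U_0)}\geq\int\big(U_0-(U_0-p+1)^2\big)e^{U_0}\geq\Big(1-\frac Cp\Big)\int U_0e^{U_0}.
\]
So \eqref{picone2} gives $\Phi(t)\leq C/p$. Since $\Phi(t)\geq(p-1-t)^2/(2p)$ for $t\leq p-1$, we conclude that $t\geq p-C$ in every case.

Finally, let $|x|\leq L-6l$. Comparison with the radial $p$-harmonic function in the punctured unit ball of $\R^n$ centered at $(x,0)$ gives
\[
u(x,y)\geq(p-C)\big(1-|y|^{\frac{p-n}{p-1}}\big)\geq(p-C)\,\frac{p-n}{p-1}\,(1-|y|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
By Lemma \ref{rough} and \eqref{Usmall}, there is $b_0=b_0(n)\geq1$ such that $u\geq U_{-b_0}$ for $|x|\leq L-C$. We claim that there are $C_2=C_2(n)$ and $K_1=K_1(n,K)$ with the following property. If $K_1\ep^2\leq b\leq b_0$, $\rho=C_2b^{-1/2}$, and $O=B_\rho(x_0)\times B_1^k\subset\Omega$, then
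\begin{equation}\label{step}
u\geq U_{-b}-\delta\ \ \text{in}\ O\qquad\Longrightarrow\qquad u(x_0,\cdot)\geq U_{-b/2}-\delta .
\end{equation}
Assuming this, we apply \eqref{step} with $b=b_0,b_0/2,\dots$, as long as $b\geq K_1\ep^2$. The radii $\rho$ add up to at most $CK_1^{-1/2}L$, which is less than $(1-r)L/2$ if we enlarge $K_1$. The proposition follows.

To prove \eqref{step}, we use Lemma \ref{expansion} with the minus sign, $a_0=4b_0$, and
\[
a(x)=-tb-2b\,\frac{|x-x_0|^2}{\rho^2}\quad\big(\tfrac14\leq t\leq2\big),\qquad\theta=c_2b^2,\qquad\theta_1=\frac{Cb^2}{C_2^{2}},\qquad\psi=-c\,\theta s .
\]
Here $C$ is such that $|\nabla a|^2+|D^2a|\leq\theta_1$, and $c$ is such that $\psi$ satisfies the hypotheses of the lemma. Let $w_t=W^-(a(x),|y|)-\delta$. By \eqref{W}, \eqref{exp}, and the inequality $e^z\geq1+z$,
\[
-\Delta_pw_t-\lambda e^{w_t}\leq G_a^{p-2}\Big[-c\,\theta\,\frac{G_a}p-\Theta_a\big(E(a)-hK-\ep^5-C\theta\big)+C(\theta_1+\theta^2)(1+\Theta_a)\Big].
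\]
By Lemma \ref{section}, $E(a)\geq cb^2$ and $G_a/p+\Theta_a\geq c(1+\Theta_a)$. So the right-hand side is negative if we choose first $c_2$ small and then $C_2$ and $K_1$ large. For small $c_2$ we also have $U_{a-b/4}\leq W^-\leq U_a$. Consequently, $w_2\leq u$ in $O$, and $w_t<u$ on $\partial O$ for all $t$. Lemma \ref{sliding} gives $w_{1/4}\leq u$, which proves \eqref{step}.
\end{proof}

\section{Convergence to solutions of the limit problem}\label{sec.conv}

To a solution $(\lambda,u)$ with $\lambda>0$ we associate the rescaled parameter $\sigma(\lambda)$, defined by $\lambda=\hl_{\sigma(\lambda)}$, and the rescaled height
\[
\alpha(u)=\inf\big\{\alpha:\ u\leq\hU_\alpha+\delta\ \text{in}\ \Omega\big\}\in[-\infty,\infty].
\]
The next theorem shows that a bound on the height alone forces convergence to a solution of \eqref{limit}. No stability is assumed, and the exponents may tend to infinity at any rate.

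\begin{theorem}\label{convergence}
Let $\Omega_j$ be admissible of length $L_j\to\infty$, let $p_j\geq n$, and let $(\lambda_j,u_j)$ be corresponding solutions of \eqref{gelfand}, with $u_j\in\mathcal K$ and $\alpha(u_j)\to\alpha\in\R$. Then, along a subsequence, $\sigma_j=\sigma(\lambda_j)$ converges to some $\sigma\in\R$, and \eqref{limit} has a radial solution with $A(0)=\alpha$.
\end{theorem}

We omit the index $j$ from $\ep$, $\delta$, $\nu$, and $\hU$. For $X\in\R^m$, define
\[
\oA_j(X)=\inf\big\{\alpha':\ u_j(X/\ep,\cdot)\leq\hU_{\alpha'}+\delta\big\},\qquad
\uA_j(X)=\sup\big\{\alpha':\ u_j(X/\ep,\cdot)\geq\hU_{\alpha'}-\delta\big\},
\]
the inequalities being required in $B_1^k$. These functions are radial and non-increasing in $|X|$. By Helly's theorem, we may assume that they converge pointwise in $[-\infty,\infty]$. Let
\[
\oA(X)=\limsup_{j\to\infty,\,X'\to X}\oA_j(X'),\qquad\uA(X)=\liminf_{j\to\infty,\,X'\to X}\uA_j(X').
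\]
By monotonicity, these limits do not change if we pass to a further subsequence. We have $\oA(0)=\alpha$, and $\oA=-\infty$ outside $\overline B_1$. By \eqref{separation}, $\uA\leq\oA\leq\alpha$.

\begin{lemma}\label{touching}
Let $\sigma\in\R$ satisfy $\sigma_j\leq\sigma$ for large $j$, and let $P\in C^2$ touch $\oA$ from above at $X_0\in\R^m$.
\begin{enumerate}\itemsep3pt
\item We have $\Delta P+P^2+\sigma\geq0$ at $X_0$.
\item Let $\alpha_1<P(X_0)$. There are no Borel sets $S_j\subset[0,1/2]$ with $\nu(S_j)\geq c_0$ such that $u_j(X/\ep,y)\leq\hU_{\alpha_1}(|y|)$ for all $|y|\in S_j$ and all $X$ in a fixed neighborhood of $X_0$.
\end{enumerate}
The analogous statements hold if $\sigma_j\geq\sigma$ and $P$ touches $\uA$ from below at $X_0\in B_1$. In that case $\Delta P+P^2+\sigma\leq0$ in {\rm(1)}, while $\alpha_1>P(X_0)$ and $u_j\geq\hU_{\alpha_1}$ in {\rm(2)}.
\end{lemma}

\begin{proof}
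We may assume that the contact is strict. Suppose that (1) fails, in which case we put $S_j=\emptyset$, or that (2) fails. In either case we can choose $b>\Delta P(X_0)$, $b'>P(X_0)^2+\sigma$, a large $K$, and $\eta>0$ such that $b+b'\leq K\nu(S_j)-\eta$ for all $j$. Take a small ball $D$ centered at $X_0$, and then decrease $\eta$ so that
\[
\Delta P\leq b\quad\text{and}\quad(P+t)^2+\sigma\leq b'\quad\text{in}\ D\ \text{for}\ |t|\leq2\eta,\qquad\oA<P-4\eta\quad\text{on}\ \partial D .
\]
In case (2) we also require $P\geq\alpha_1+4\eta$ in $D$. For large $j$ we have $\oA_j<P+\eta$ in $\overline D$ and $\oA_j<P-4\eta$ on $\partial D$.

Let $W$ be given by Proposition \ref{barriers} with the plus sign, and put $w_t=W(P(\ep x)+t,|y|)$ for $|t|\leq2\eta$. Let $O=\Omega_j\cap(\ep^{-1}D\times B_1^k)$. By \eqref{sandwich}, $w_t\geq\delta$, $u_j<w_t$ on $\partial O$, and $u_j\leq w_{2\eta}$ in $O$. By \eqref{separation}, $u_j\leq w_t-\ep^3$ where $|y|\in S_j$. So, whenever $u_j\leq w_t$ in $O$,
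\[
-\Delta_pw_t\geq\hl_\sigma f(w_t-\ep^3\mathbf 1_{S_j})\geq\lambda_jf(u_j).
\]
Lemma \ref{sliding} gives $u_j\leq w_{-2\eta}$. Hence $\oA_j\leq P-\eta$ in $D$ for all large $j$, which contradicts $\oA(X_0)=P(X_0)$.

For $\uA$, we take $\overline D\subset B_1$, so that $O=\ep^{-1}D\times B_1^k$, and repeat the argument with the minus sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
\noindent1.\quad The constant $\alpha$ touches $\oA$ from above at the origin, so Lemma \ref{touching} gives $\liminf\sigma_j\geq-\alpha^2$. By Proposition \ref{lower}, $\uA$ and $\oA$ are then locally bounded in $B_1$. In particular, every open subset of $B_1$ contains points where $\uA$ is touched from below by a smooth function, and points where $\oA$ is touched from above. Applying Lemma \ref{touching} to $\uA$ at one such point shows that $\sigma_j$ is bounded above. So we may assume that $\sigma_j\to\sigma\in\R$.

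\medskip
\noindent2.\quad By Lemma \ref{touching}(1), in the viscosity sense,
\begin{equation}\label{visc}
\Delta\oA+\oA{}^2+\sigma\geq0\quad\text{where}\ \oA>-\infty,\qquad\Delta\uA+\uA^2+\sigma\leq0\quad\text{in}\ B_1 .
\end{equation}
Locally in $B_1$, the functions $\oA$ and $-\uA$ therefore become subharmonic after adding a multiple of $|X|^2$. A locally bounded radial subharmonic function is continuous, so $\oA$ and $\uA$ are continuous in $B_1$.

Next, $\oA(X)\to-\infty$ as $|X|\uparrow1$. Indeed, suppose that the limit $\alpha_*$ is finite. Then $v=\max\{\oA,\alpha_*-1\}$ is bounded and radial, and satisfies $\Delta v\geq-C$ in all of $\R^m$. This is impossible, because $v$ jumps across $\partial B_1$.

\medskip
\noindent3.\quad It remains to prove that $\oA=\uA$ in $B_1$. There is no comparison principle for \eqref{limit}, and we use monotonicity instead. Suppose that $\uA<\alpha_1<\oA$ on an open annulus in $B_1$ containing the sphere $|X|=r_1$. Let $g_j(s)$ be the value of $u_j$ at $|x|=r_1/\ep$, $|y|=s$, and put
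\[
S_j=\big\{s\leq\tfrac12:\ g_j(s)\leq\hU_{\alpha_1}(s)\big\},\qquad S_j'=\big\{s\leq\tfrac12:\ g_j(s)\geq\hU_{\alpha_1}(s)\big\}.
\]
By \eqref{nu}, along a subsequence either $\nu(S_j)\geq c_0$ or $\nu(S_j')\geq c_0$.

In the first case, $u_j\leq\hU_{\alpha_1}$ for $|x|\geq r_1/\ep$ and $|y|\in S_j$, because $u_j\in\mathcal K$. This contradicts Lemma \ref{touching}(2) at a point of the annulus with $|X_0|>r_1$ where $\oA$ is touched from above. In the second case, $u_j\geq\hU_{\alpha_1}$ for $|x|\leq r_1/\ep$ and $|y|\in S_j'$, and we reach a contradiction at a point with $|X_0|<r_1$ where $\uA$ is touched from below.

Hence $A=\oA=\uA$ is a continuous viscosity solution of \eqref{limit}, and therefore a classical one, with $A(0)=\alpha$.
\end{proof}

\section{Multiplicity results in convex domains}\label{sec.mult}

\subsection{The Gelfand problem}
We can now prove our main result.

\begin{theorem}\label{main}
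Let $n\geq8$ and $N\geq1$. There is $L_0=L_0(n,N)$ with the following property. Let $\Omega\subset\R^n$ be an admissible convex domain of length $L\geq L_0$. Then, for every $p\geq n$, there is a non-empty open interval $\mathcal I_p$ such that
\[
\left\{
\begin{aligned}
-&\Delta_{p} u=\lambda\,e^{u}&&\text{in}\ \Omega\\
&u=0 &&\text{on}\ \partial\Omega
\end{aligned}
\right.
\]
has at least $N$ solutions for every $\lambda\in\mathcal I_p$. These solutions lie on the continuum that starts at $(0,0)$, and they satisfy $\big|\|u\|_\infty-p\big|\leq C(n)$.
\end{theorem}

\begin{proof}
\noindent1.\quad Take $t_0<\dots<t_N$ from Proposition \ref{corkscrew}. Put $\sigma_\infty=R_\infty^4$ and $2\eta=\min_{i\leq N}|R(t_i)^4-\sigma_\infty|>0$, and fix $\bar\alpha>t_NR_{\max}^2$. We claim that, if $L_0$ is large, every solution with $u\in\mathcal K$ and $0\leq\alpha(u)\leq\bar\alpha$ has the following properties:
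\begin{enumerate}\itemsep2pt
\item[(a)] $\sigma(\lambda)>0$, so that $t=\alpha(u)/\sqrt{\sigma(\lambda)}$ is defined;
\item[(b)] if $\alpha(u)=\bar\alpha$, then $t>t_N$;
\item[(c)] if $t=t_i$ for some $i\leq N$, then $(-1)^i(\sigma(\lambda)-\sigma_\infty)>\eta$.
\end{enumerate}
Otherwise, one of them fails along a sequence with $L_j\to\infty$ and $p_j\geq n$. By Theorem \ref{convergence} and Proposition \ref{corkscrew}, a subsequence of $(\alpha(u_j),\sigma_j)$ converges to a pair $(\alpha,\sigma)$ with $0<\sigma=R(\alpha/\sqrt\sigma)^4\leq R_{\max}^4$. This implies (a), (b), and (c) for large $j$, a contradiction.

\medskip
\noindent2.\quad The set $\{\alpha(u)\leq\alpha'\}=\{u\leq\hU_{\alpha'}+\delta\}$ is closed in $\mathcal K$. The set $\{\alpha(u)<\alpha'\}=\{u<\hU_{\alpha'}+\delta\ \text{in}\ \overline\Omega\}$ is open. So the truncation of $\alpha(u)$ at the levels $-1$ and $\bar\alpha+1$ is continuous on the continuum $\mathcal C$ of Lemma \ref{continuum}. It equals $-1$ at $(0,0)$. It exceeds $\bar\alpha$ somewhere, since $\mathcal C$ is unbounded and $\mathcal C\cap\{\alpha(u)\leq\bar\alpha\}$ is compact.

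By Lemma \ref{whyburn}, $\mathcal C$ has a compact connected subset on which $\alpha(u)$ ranges over $[0,\bar\alpha]$. By (a) and (b), the function $t$ is continuous on this subset and takes all values in $[0,t_N]$. Applying Lemma \ref{whyburn} again, we find connected subsets $\mathcal C_1,\dots,\mathcal C_N$ such that $t$ ranges over $[t_{i-1},t_i]$ on $\mathcal C_i$.

Let $\mathcal I_p=(\hl_{\sigma_\infty-\eta},\hl_{\sigma_\infty+\eta})$. By (c), every $\lambda\in\mathcal I_p$ is attained on each $\mathcal C_i$, at a point where $t_{i-1}<t<t_i$. These $N$ solutions are distinct. For large $L_0$, they satisfy $p\,e^{-C/p}\leq\|u\|_\infty\leq U_0(0)+1$, by Lemma \ref{rough} and the bound $\alpha(u)\leq\bar\alpha$.
\end{proof}

\begin{remark}
Since $\lambda_0=\mu_0^pe^{-U_0(0)}$, it follows from \eqref{mu} that $\lambda^{1/p}/p\to e^{-1}$ for $\lambda\in\mathcal I_p$ as $p\to\infty$. Admissible domains have inradius $1$. Thus the whole oscillating part of the diagram shrinks to the turning point $(\Lambda,\|u\|_\infty)=(e^{-1},1)$ of \eqref{lions}.
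\end{remark}

\subsection{The Laplacian with a convex nonlinearity}\label{sec.semilinear}
Now let $p=2$. Assume that $f$ is smooth, that $f,f',f''>0$ on an open interval containing $[0,\infty)$, and that $f(t)/t\to\infty$. Recall that the extremal solution is the increasing limit of the minimal solutions.

\begin{theorem}\label{semilinear}
Let $n\geq8$, and assume that the extremal solution for $f$ in $B_1^k$ is bounded. For every $N$ there is $L_0$ such that, in every admissible convex domain of length $L\geq L_0$, problem \eqref{gelfand} with $p=2$ has at least $N$ solutions for all $\lambda$ in a non-empty open interval.
\end{theorem}

\begin{remark}
The hypothesis holds for every such $f$ when $n\leq24$, because then $k\leq9$ \cite{CC}. It holds for all $n\geq8$ when $f(u)=(1+u)^q$ and $1<q\leq\frac{n+2}{n-2}$ \cite{JL}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{semilinear}]
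By \cite{CR}, the minimal branch in $B_1^k$ continues smoothly through the extremal solution, where it has a non-degenerate turning point. So there is a smooth curve of radial solutions $(\lambda_a,U_a)$, $a\in(-\infty,1]$, with these properties:
\begin{itemize}\itemsep2pt
\item $U_a\to0$ in $C^1$ as $a\to-\infty$, and $\partial_aU_a\asymp1-s$ locally uniformly in $a$;
\item $\lambda_a$ is strictly increasing for $a\leq0$, and $\lambda_0-\lambda_a=\beta a^2+O(|a|^3)$ with $\beta>0$;
\item $\phi=\partial_aU_a|_{a=0}$ spans the Dirichlet kernel of $\mathcal L=-\Delta_y-\lambda_0f'(U_0)$.
\end{itemize}
Put
\[
\gamma=\frac{\int\phi^2\,dy}{\int f(U_0)\phi\,dy},\qquad \nu(S)=\frac{\lambda_0\int_{\{|y|\in S\}}f'(U_0)\phi\,dy}{\int f(U_0)\phi\,dy},\qquad 2c_0=\nu([0,1/2]).
\]
Define $h$, $\hU_\alpha$, and $\delta$ by \eqref{rescaling}, and let $\hl_\sigma=\lambda_0+h\sigma$. Then \eqref{separation} holds. In the definitions of $\alpha(u)$, $\oA_j$, and $\uA_j$, the index now runs over the values for which $\hU$ is defined. Section \ref{sec.conv} and the counting argument in Theorem \ref{main} use the exponential only through Propositions \ref{barriers} and \ref{lower}. So it suffices to prove these two statements in the present setting.

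For Proposition \ref{barriers}, let $\eta'=\pm K\nu(S)-b-b'$, so that $\pm\eta'\geq\eta$. The right-hand side of
\[
\mathcal L\Psi=\frac b\gamma\,\phi+(b'+\eta')f(U_0)\mp K\lambda_0f'(U_0)\mathbf 1_S
\]
is bounded and orthogonal to $\phi$. Hence there is a radial solution with $|\Psi|\leq C_K(1-s)$. Take $W=\hU_\alpha+h\Psi\pm\delta$. Then \eqref{sandwich} holds, and Taylor's formula gives
\[
-\Delta w-\hl_\sigma f(w\mp hK\mathbf 1_S)=h\Big[\frac\phi\gamma(b-\Delta P)+f(U_0)(b'-P^2-\sigma+\eta')\Big]+O(\ep^5).
\]
This implies \eqref{barrier.ineq} for small $\ep$.

For Proposition \ref{lower}, comparison in unit balls gives $u\geq\lambda f(0)(1-|y|^2)/(2n)$ for $|x|\leq L-1$. So $u\geq U_{-b_0}$ there, for some $b_0=b_0(n,f)$. With $a(x)$ as in the proof of \eqref{step}, the function $w_t=U_{a(x)}-\delta$ satisfies
\[
-\Delta w_t-\hl_{-K}f(w_t)\leq-cb^2+C\big(|D^2a|+|\nabla a|^2+hK+\delta\big)\leq0
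\]
if $C_2$ and $K_1$ are large. Lemma \ref{sliding} gives \eqref{step}, and the iteration is unchanged.
\end{proof}

\subsection{The diagram on the scale of the infinity Laplacian}
We finish by checking that, after the rescaling of \cite{CSW}, every smooth convex domain has its whole diagram close to the curve \eqref{lions}. The oscillations of Theorem \ref{main} are therefore invisible on that scale.

\begin{prop}\label{prop.lions}
Let $\Omega$ be a bounded convex domain of class $C^{1,1}$, in any dimension $n\geq2$. Let $(\lambda_p,u_p)$ be any solutions of the Gelfand problem with $\lambda_p^{1/p}/p\to\Lambda\in(0,\infty)$ as $p\to\infty$. Then $\|u_p\|_\infty/p$ is bounded, and each of its limit points $M$ satisfies $M=\Lambda\,r_\Omega\,e^M$.
\end{prop}

\begin{proof}
Let $M_p=\|u_p\|_\infty$, and let $v_p$ solve $-\Delta_pv_p=1$ with zero boundary values. Then $\|v_p\|_\infty\to r_\Omega$ by \cite{Kawohl}, and comparison gives
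\begin{equation}\label{torsion}
\lambda_p^{\frac1{p-1}}\|v_p\|_\infty\leq M_p\leq\big(\lambda_pe^{M_p}\big)^{\frac1{p-1}}\|v_p\|_\infty .
\end{equation}
In particular, $M_p\to\infty$. Place the origin at the center of a largest inscribed ball, so that $z\cdot\mathbf n\geq r_\Omega$ for $z\in\partial\Omega$, where $\mathbf n$ is the outer normal. We have $u_p\in C^1(\overline\Omega)$ by \cite{Lieberman}. Put $Q_p=\lambda_p\int_\Omega e^{u_p}=\int_{\partial\Omega}|\nabla u_p|^{p-1}$. The Pohozaev identity for $C^1$ solutions \cite{DMS} reads
\[
\frac{p-1}p\int_{\partial\Omega}|\nabla u_p|^p\,z\cdot\mathbf n=n\lambda_p\int_\Omega(e^{u_p}-1)+\frac{p-n}p\int_\Omega|\nabla u_p|^p\leq(n+M_p)\,Q_p .
\]
By H\"older's inequality on $\partial\Omega$, it follows that $r_\Omega\,Q_p^{1/(p-1)}\leq(1+o(1))M_p$. Since $\int|\nabla u_p|^p\leq M_pQ_p$, the norms $\|\nabla u_p\|_p/M_p$ are bounded. Morrey's inequality then shows that the functions $u_p/M_p$ are equicontinuous. Hence, for each $\eta>0$, we have $u_p\geq(1-\eta)M_p$ on a ball of radius independent of $p$, and
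\[
r_\Omega\big(\lambda_pe^{(1-\eta)M_p}\big)^{\frac1{p-1}}\leq(1+o(1))M_p .
\]
So $M_p/p$ is bounded, and its limit points satisfy $\Lambda r_\Omega e^M\leq M$. The opposite inequality follows from \eqref{torsion}.
\end{proof}

\end{document}
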